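\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cross}{\mathrm{Cross}}
\newcommand{\ann}{\mathrm{Ann}}
\newcommand{\piv}{\mathrm{Piv}}
\newcommand{\ch}{\mathrm{Ch}}
\newcommand{\safe}{\mathrm{Safe}}

\begin{document}

\title[Planar shot noise fields with general marks]{The phase transition for planar shot noise fields\\ with general marks}
\author{Claude}
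\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a planar shot noise field whose marks have finite mean, and whose kernel is continuous, non-negative, invariant under the symmetries of the square, and dominated by an integrable radially non-increasing function. We prove that its upper and lower excursion sets have the same critical level. For symmetric marks this level is zero, which answers a question of Lachi\`eze-Rey and Muirhead. No log-concavity, smoothness or density assumption is needed, and marks of infinite mean are allowed if the kernel decays faster. Two counterexamples give a negative answer to their second question, on kernels of unbounded support, and show that our decay exponent is optimal.
\end{abstract}

\maketitle

{\bf Keywords:} Shot noise, level set percolation, critical level, heavy tails

{\bf AMS:} 60K35, 60G60, 60G55

\section{Introduction}

Fix a continuous function $g$ on $\R^2$, the \textit{kernel}, and a probability measure $\mu$ on $\R$, the \textit{mark distribution}. Give the points $i$ of a unit-rate Poisson process $\mathcal P$ on $\R^2$ independent marks $Y_i$ of law $\mu$. The associated \textit{planar shot noise field} is
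\begin{equation}\label{e:f}
f(x)=\sum_{i\in\mathcal P}Y_i\,g(x-i).
\end{equation}
We study the levels $\ell$ at which the excursion set $\{f+\ell\ge0\}$ has an unbounded component.

\smallskip
When $\mu$ is symmetric, planar duality suggests that the transition occurs at $\ell=0$. Lachi\`eze-Rey and Muirhead \cite[Theorem 1.2]{lm} proved this for positive $C^2$ kernels with the symmetries of the square, under three further assumptions: $g$ decays like $|x|^{-\alpha}$ for some $\alpha>3$, with corresponding bounds on its derivatives; $(f(0),\nabla f(0))$ has a bounded density; and $\mu$ is log-concave. The last assumption excludes the simplest case $Y_i=\pm1$. They asked whether it can be removed \cite[Question 1.5]{lm}, and whether it suffices that $f$ be continuous and that $g$ have unbounded support \cite[Question 1.9]{lm}. They also suggested that a similar transition occurs for non-symmetric marks. We show that the answer to the first question is yes, that the answer to the second is no, and that the transition does occur for non-symmetric marks.

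\subsection{The phase transition for general marks}
Throughout, $|x|$ is the supremum norm, $B(z,r)=z+[-r,r]^2$, and $G(r)=\sup_{|x|\ge r}g(x)$.

\begin{condition}\label{c:1}$\,$
\begin{itemize}
\item (Kernel) The kernel $g$ is continuous, non-negative, and invariant under the symmetry group of the square $[-1,1]^2$.
\item (Tails) There is a $p\in(0,1]$ such that
\[ \int|y|^p\,\mu(dy)<\infty\qquad\text{and}\qquad\int_0^\infty G(r)^p\,r\,dr<\infty .\]
\end{itemize}
\end{condition}

Under this condition \eqref{e:f} converges locally uniformly almost surely (see Section \ref{s:approx}). Our statements \textit{at} the critical level also require a non-degeneracy assumption, which holds for instance if $g>0$ and $\mu\ne\delta_0$:
\begin{equation}\label{a:nd}\tag{ND}
\mu\neq\delta_0,\text{ and }\{x: g>0\text{ on }B(x,r_0)\}\text{ has infinite area for some }r_0>0 .
\end{equation}

\begin{theorem}\label{t:main}
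Assume Condition \ref{c:1}. There is an $\ell_c\in\R$ with the following properties.
\begin{enumerate}
\item If $\ell<\ell_c$, then almost surely all components of $\{f+\ell\ge0\}$ are bounded and $\{f+\ell<0\}$ has exactly one unbounded component.
\item If $\ell>\ell_c$, then almost surely $\{f+\ell\ge0\}$ has exactly one unbounded component and all components of $\{f+\ell\le0\}$ are bounded.
\item For each $a>0$, the probability that $\{f+\ell\ge0\}$ crosses $[0,aR]\times[0,R]$ from left to right tends, as $R\to\infty$, to $0$ if $\ell<\ell_c$ and to $1$ if $\ell>\ell_c$.
\end{enumerate}
If $\mu$ is symmetric, then $\ell_c=0$. If moreover \eqref{a:nd} holds, then:
\begin{enumerate}\addtocounter{enumi}{3}
\item Almost surely all components of $\{f\ge0\}$ are bounded.
\item The probability that $\{f\ge0\}$ crosses $[0,aR]\times[0,R]$ from left to right lies in $[c_a,1-c_a]$ for all $R>0$, where $c_a>0$ depends only on $a$.
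\end{enumerate}
\end{theorem}

\begin{example}
Let $g\ge0$ be continuous, radial and radially non-increasing. Then Condition \ref{c:1} with $p=1$ says only that $g\in L^1$ and that $\mu$ has finite mean. These are the assumptions under which the model is defined in \cite{lm}, so for such kernels statements (1)--(3) need no further hypothesis. This covers Gaussian and compactly supported kernels, Rademacher marks, and the unmarked field $\mu=\delta_1$.

For $g(x)=(1+x_1^2+x_2^2)^{-\alpha/2}$, the theorem applies for every $\alpha>2$ as soon as $\mu$ has a finite moment of some order $p>2/\alpha$. In particular it applies to Cauchy marks.
\end{example}

\subsection{Two counterexamples}
Neither \eqref{a:nd} nor the tail condition can be replaced by an assumption on the support of $g$.

\begin{theorem}\label{t:ex}$\,$
\begin{enumerate}
\item There is a Schwartz function $g\ge0$, with the symmetries of the square and with support equal to $\R^2$, such that $\{f=0\}$ almost surely has an unbounded component for every $\mu$ of finite mean.
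\item For every $\alpha<2$ there are a smooth, radial, integrable kernel $0<g(x)\le C(1+|x|)^{-\alpha}$ and a symmetric $\mu$ of finite mean for which $f$ is continuous and, almost surely, all components of $\{f+\ell\ge0\}$ are bounded for every $\ell\in\R$.
\end{enumerate}
\end{theorem}

\subsection{Relationship to previous work}
Conditions for the critical level to be finite were given in \cite{ms,bm}. To our knowledge, \cite{lm}, which adapts the Gaussian argument of \cite{mv}, is still the best result identifying it. The sequel \cite{lm2} finds the asymptotics of the critical level of unmarked fields at high intensity, and describes $\ell_c=0$ for symmetric marks as expected but known only in some cases. For smooth Gaussian fields the identity $\ell_c=0$ is known even without positive association \cite{mrv}.

\smallskip
The outline of our proof is that of Ahlberg, Tassion and Teixeira \cite{att} for the Boolean model. A finite-size criterion gives two critical levels, box-crossing estimates hold between them (we use the theorem of K\"ohler-Schindler and Tassion \cite{kt}), and an influence inequality \cite{bkkkl,gjn} shows that the interval between them is empty.

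The difficulty is that the influence inequality concerns resampling the Poisson points, whereas our parameter is the level. In \cite{lm} log-concavity provides the link. We use three other devices.
\begin{itemize}
\item We change $f$ by a uniformly small amount so that the effect of a Poisson point is exactly local, except near rare `heavy' squares.
\item Away from heavy squares, we slide the points of a square towards its centre. This alters the field in small steps and ends by enclosing the points in an empty annulus, which screens them off. It is a local modification in the spirit of Aizenman and Grimmett \cite{ag}.
\item Box-crossing estimates bound the influence of a square of any size by the influences of smaller squares, with a constant independent of the size. The heavy squares therefore carry only a small fraction of the total influence.
\end{itemize}
The use of circuits and positive association in the last step is a familiar idea; see Garban's appendix to \cite{ss}. Different methods for controlling long-range influences by local ones appear in \cite{drt,sev}.

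\subsection{Optimality of the assumptions}
For marks of finite mean and integrable kernels bounded by $C(1+|x|)^{-\alpha}$, Theorem \ref{t:main} holds for all $\alpha>2$, and Theorem \ref{t:ex} shows that it can fail for each $\alpha<2$. If $g\asymp(1+|x|)^{-\alpha}$ with $\alpha>2$, then \eqref{e:f} converges absolutely only if $\mu$ has a moment of order $2/\alpha$, so the moment exponent is also optimal.

\smallskip
Several things are not proved here. We still need $g\ge0$ and the symmetries of the square. We do not extend the polynomial one-arm bound of \cite{lm}, or its theorem on the intensity of positive marks, to our setting. We also leave open what happens at $\ell=\ell_c$ when $\mu$ is not symmetric or \eqref{a:nd} fails; this includes compactly supported kernels that are strictly positive on a large disc.

\subsection{Outline of the rest of the paper}
Section \ref{s:prelim} introduces the approximations of $f$ and the finite-size criterion. Section \ref{s:zero} treats the zero level. Section \ref{s:main} proves that the two critical levels coincide and completes the proof of Theorem \ref{t:main}. The counterexamples are in Appendix \ref{s:ex}.

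\section{Preliminary results}\label{s:prelim}

Condition \ref{c:1} is in force until the end of Section \ref{s:main}. It is preserved if $f$ is replaced by $-f$. The letters $r,s,\rho$ denote \textit{scales}, meaning powers of two, and sums and products over them run through powers of two. Constants $c,C>0$ depend only on $g,\mu,p$ unless otherwise indicated. We write $\chi(u)=\min\{1,(2-u)_+\}$.

\subsection{Heavy squares and tame configurations}
A \textit{configuration} $\zeta$ is a locally finite set of marked points $(i,y)\in\R^2\times\R$, and $f(x;\zeta)=\sum_{(i,y)\in\zeta}y\,g(x-i)$. For $D\subset\R^2$, the configurations $\zeta\cap D$ and $\zeta\setminus D$ are defined by restricting the position $i$. Let $\omega$ be the marked Poisson process, so that $f=f(\cdot\,;\omega)$. Let $\omega'$ be an independent copy, and let $\Omega=\omega\cup\omega'$.

Set $w(y)=c_0(1+|y|^p)$, with $c_0$ chosen so that $\int w\,d\mu=10^{-3}$. Define
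\[ W_\zeta(D)=\sum_{(i,y)\in\zeta\cap D}w(y),\qquad m_r(z;\zeta)=r^{-2}\sum_{(i,y)\in\zeta}w(y)\,\chi(|i-z|/r), \]
so that $W_\zeta(B(z,r))\le r^2m_r(z;\zeta)\le W_\zeta(B(z,2r))$. When $\zeta=\Omega$ we omit it from this notation.

We call $\zeta$ \textit{$(z,s)$-tame} if $m_r(z;\zeta)\le2$ for all $r\ge s$. This property survives increasing $s$, deleting points, and moving points within $B(z,s)$. The square $B(z,r)$ is \textit{heavy} if the event
\[ H_r(z)=\{W(B(z,2r))>r^2/4\} \]
occurs. Let $h_r=\P(H_r(z))$. If no $H_r(z)$ with $r\ge s$ occurs, then $\Omega$ is $(z,s)$-tame.

\begin{lemma}\label{l:h}
$\sum_{r\ge1}h_r<\infty$.
\end{lemma}
\begin{proof}
The variable $W(B(z,2r))$ is compound Poisson with mean $0.032\,r^2$. Treat the points with $w(y)>r^2$ by a union bound and the others by Chebyshev's inequality. This gives
\[ h_r\le Cr^2\mu(w>r^2)+Cr^{-2}\int w^2\id_{\{w\le r^2\}}\,d\mu , \]
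and the sum over scales is at most $C\int w\,d\mu$.
\end{proof}

\subsection{Approximations of the field}\label{s:approx}
Put
\[ \eta_r=\big(512\,c_0^{-1}r^2G(r)^p\big)^{1/p},\qquad \Sigma(s)=\sum_{r\ge s}\eta_r . \]
By Condition \ref{c:1}, $\sum_r\eta_r^p<\infty$, so $\Sigma(s)\to0$ as $s\to\infty$. Since $u\mapsto u^p$ is subadditive,
\begin{equation}\label{e:shell}
W_\zeta(B(x,4r))\le512r^2\quad\Longrightarrow\quad\sum_{(i,y)\in\zeta:\ r\le|x-i|\le4r}|y|\,g(x-i)\le\eta_r .
\end{equation}
Together with Lemma \ref{l:h} and the Borel--Cantelli lemma, this shows that $f$ is almost surely continuous.

Let $f_{\le s}$ be the field with kernel $g_{\le s}(x)=g(x)\chi(|x|/s)$, which vanishes for $|x|\ge2s$. Let $f_r=f_{\le2r}-f_{\le r}$. Its kernel $g_r$ is non-negative and vanishes unless $r\le|x|\le4r$. Thus $f=f_{\le s}+\sum_{r\ge s}f_r$. Any square $B(x,4r)$ is covered by nine squares $B(v,2r)$ with $v\in4r\Z^2$, so \eqref{e:shell} gives
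\begin{equation}\label{e:trunc}
\P\Big(\sup_{B(0,Mr)}|f_r|>\eta_r\Big)\le C_Mh_r\qquad\text{for every }M\ge1 .
\end{equation}

Now fix a \textit{base scale} $s_0\ge4$. Let $\tau_r(u)=\operatorname{sgn}(u)(|u|-\eta_r)_+$, and define
\[ \tilde f(x;\zeta)=f_{\le s_0}(x;\zeta)+\sum_{r\ge s_0}\tau_r\big(f_r(x;\zeta)\big). \]
This field is continuous, and $|\tilde f-f|\le\Sigma(s_0)$ everywhere. Each $\tau_r$ is $1$-Lipschitz, so adding a point $(i,y)$ changes $\tilde f(x)$ by at most $|y|g(x-i)$.

\begin{lemma}\label{l:tame}
Let $s\ge s_0$.
\begin{enumerate}
\item (Far field) If $\zeta$ is $(z,s)$-tame and $x\in B(z,3s)$, then
\[ \sum_{(i,y)\in\zeta:\ |x-i|\ge s/4}|y|\,g(x-i)\le\Sigma(s/4). \]
\item (Locality) If $\zeta_1,\zeta_2$ are $(z,s)$-tame and agree outside $B(z,s)$, then $\tilde f(\cdot\,;\zeta_1)=\tilde f(\cdot\,;\zeta_2)$ outside $B(z,3s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
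(1) For $r\ge s/4$ we have $B(x,4r)\subset B(z,16r)$. By tameness this square has weight at most $512r^2$. Apply \eqref{e:shell} and sum over $r$.

(2) Let $x\notin B(z,3s)$. The points in $B(z,s)$ do not contribute to $f_{\le s_0}(x)$. They contribute to $f_r(x)$ only if $B(x,4r)$ meets $B(z,s)$. In that case $r\ge s$ and $B(x,4r)\subset B(z,16r)$, so $\tau_r(f_r(x))=0$ for both configurations by \eqref{e:shell}.
\end{proof}

\subsection{Crossing events}
For a continuous function $u$, write $u\in\cross_\ell(a,b)$ if the \textit{open} set $\{u+\ell>0\}$ contains a left--right path in $[0,a]\times[0,b]$. We use planar duality in the following standard form. In any rectangle,
\begin{equation}\label{e:dual}
\sup_{\gamma\text{ left--right}}\ \min_\gamma u\;=\;\inf_{\gamma\text{ top--bottom}}\ \max_\gamma u .
\end{equation}

Call an event \textit{increasing} if it is preserved by adding points with positive marks and by deleting points with negative marks. Increasing events of a Poisson process are positively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{lp}. Since $g\ge0$, both $f$ and $\tilde f$ are increasing functions of the configuration.

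K\"ohler-Schindler and Tassion \cite[Theorem 1]{kt} proved the following. For each $a\ge1$ there is an increasing homeomorphism $\psi_a$ of $[0,1]$ such that, for every positively associated bond percolation on $\Z^2$ that is invariant under the lattice symmetries,
\[ \P\big([-an,an]\times[-n,n]\text{ is crossed horizontally}\big)\ge\psi_a\Big(\P\big([-n,n]\times[-an,an]\text{ is crossed horizontally}\big)\Big). \]
Apply this to the lattice of mesh $2^{-k}R$, with an edge open if $f+\ell>0$ along it. As $k\to\infty$ the lattice crossing events increase to the continuum ones. Hence, for integer $a$ and all $R>0$,
\begin{equation}\label{e:rsw}
\P\big(f\in\cross_\ell(aR,R)\big)\ge\psi_a\big(\P(f\in\cross_\ell(R,aR))\big).
\end{equation}
The same holds for $-f$.

A \textit{circuit in} $\ann(z,s)$ means a closed curve in $\{x:4s\le|x-z|\le6s\}$ that surrounds $z$. Long crossings of four $12s\times2s$ rectangles produce one.

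\subsection{A finite-size criterion}
The next result is a standard renormalisation; compare \cite{att,lm2}.

\begin{proposition}\label{p:fsc}
For each $\delta>0$ there is an $s_1$ with the following property. Suppose that $\P(f\in\cross_\ell(6s,2s))\ge1-\frac1{500}$ for some $\ell\in\R$ and some $s\ge s_1$. Then:
\begin{enumerate}
\item $\P(f\in\cross_{\ell+\delta}(aR,R))\to1$ as $R\to\infty$, for every $a>0$.
\item Almost surely, $\{f+\ell+\delta>0\}$ has a path-connected subset that contains a circuit around every bounded set.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q(r,\ell)=\P(f_{\le r}\notin\cross_\ell(6r,2r))$. A $24r\times8r$ rectangle contains two $24r\times2r$ strips at distance $4r$, and the restrictions of $f_{\le r}$ to them are independent. A strip is crossed as soon as eleven suitable $6r\times2r$ rectangles are crossed the long way. Using \eqref{e:trunc} to pass from $f_{\le r}$ to $f_{\le4r}$, we get
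\[ q(4r,\ell+\eta_r+\eta_{2r})\le121\,q(r,\ell)^2+C(h_r+h_{2r}). \]
If $s_1$ is large, then $3\Sigma(s)\le\delta$, the last term is at most $\frac1{500}$ for all $r\ge s$, and $q(s,\ell+\Sigma(s))\le\frac1{250}$ by \eqref{e:trunc}. Put $r_k=4^ks$. By induction the successive values of $q$ stay below $\frac1{250}$, so each is at most half the previous one plus a summable error. Therefore
\[ \sum_kq(r_k,\ell+2\Sigma(s))<\infty . \]
Statement (1) follows from \eqref{e:trunc} by gluing boundedly many rectangles at a scale $r_k$ comparable to $R$.

For (2), use the Borel--Cantelli lemma. Almost surely, $|f_r|\le\eta_r$ on $B(0,100r)$ for all large $r$. Also, for all large $k$, the set $\{f_{\le r_k}+\ell+2\Sigma(s)>0\}$ contains a circuit around the origin in $\{r_k\le|x|\le3r_k\}$ and a long crossing of $[0,24r_k]\times[-r_k,r_k]$. For large $k$ these curves lie in $\{f+\ell+\delta>0\}$, and the crossings join successive circuits.
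\end{proof}

Define two critical levels by
\[ \ell_+=\ell_+(f)=\inf\Big\{\ell:\lim_{s\to\infty}\P\big(f\in\cross_\ell(6s,2s)\big)=1\Big\},\qquad\ell_-=-\ell_+(-f). \]
Since $f$ is bounded on compact sets, Proposition \ref{p:fsc} gives $\ell_+<\infty$, and likewise $\ell_->-\infty$. Its two conclusions hold for $\{f+\ell>0\}$ when $\ell>\ell_+$, and for $\{f+\ell<0\}$ when $\ell<\ell_-$. They cannot hold for both sets at the same level, so $\ell_-\le\ell_+$.

\begin{lemma}\label{l:circ}
There is an absolute constant $c_1>0$ such that, for each $\ell\in(\ell_-,\ell_+)$ and all sufficiently large $s$, each of the sets $\{f+\ell>0\}$ and $\{f+\ell<0\}$ contains a circuit in $\ann(z,s)$ with probability at least $c_1$.
\end{lemma}
\begin{proof}
Choose $\ell'\in(\ell,\ell_+)$. By Proposition \ref{p:fsc}, $\P(f\in\cross_{\ell'}(6s,2s))<1-\frac1{500}$ for all large $s$. By \eqref{e:dual}, the set $\{f+\ell<0\}$ then crosses a $12s\times2s$ rectangle the short way with probability at least $\frac1{500}$. Now \eqref{e:rsw} and Harris--FKG give the claim with $c_1=\psi_6(\frac1{500})^4$. For the other set, replace $f$ by $-f$.
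\end{proof}

\section{Criticality of the zero level}\label{s:zero}

In this section $\mu$ is symmetric and \eqref{a:nd} holds. Fix a square, and let $T=T(\omega)$ be the common value in \eqref{e:dual} for $u=f$.

\begin{lemma}\label{l:atom}
$\P(T=0)=0$.
\end{lemma}
\begin{proof}
Cover the square by $B(z_1,r_0),\dots,B(z_n,r_0)$. By \eqref{a:nd}, the set $S_k$ of $i$ such that $g(\cdot-i)>0$ on $B(z_k,r_0)$ has infinite area. Let $E=\{T=0\}$, and let $E'$ be any event that depends only on the points in a bounded region.

Choose subsets $S_k'\subset S_k$ of area $M$ outside that region. Let $\zeta$ consist of $n$ independent points, the $k$th uniform in $S_k'$, with marks of law $\mu(\cdot\mid y>0)$. Adding one such point to $\omega$ multiplies its law by the density $N/\E N$, where $N$ is Poisson with mean $M\mu(y>0)$. So the total variation distance between $\omega\cup\zeta$ and $\omega$ is at most $n(M\mu(y>0))^{-1/2}$.

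Adding $\zeta$ strictly increases $f$ on the square, and hence strictly increases $T$. It does not affect $E'$. Therefore
\[ \P(E)\le\P\big(\id_E(\omega)\ne\id_E(\omega\cup\zeta)\big)\le2\P(E\triangle E')+n(M\mu(y>0))^{-1/2}. \]
Let $M\to\infty$, and then let $E'$ approximate $E$.
\end{proof}

\begin{proof}[Proof of statements (4) and (5) of Theorem \ref{t:main}]
By \eqref{e:dual}, rotation invariance and the symmetry of $\mu$, the variables $T$ and $-T$ have the same law. By Lemma \ref{l:atom}, each of $\{f>0\}$ and $\{f<0\}$ therefore crosses any square with probability $1/2$. By \eqref{e:rsw}, each crosses any rectangle, in either direction, with a probability bounded below in terms of the aspect ratio alone. This gives (5).

By Harris--FKG, $\{f<0\}$ contains a circuit in $\ann(0,s)$ with probability bounded below uniformly in $s$. So with positive probability every bounded set is surrounded by a circuit in $\{f<0\}$. This event is translation invariant, and hence has probability one by ergodicity. This gives (4).
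\end{proof}

\begin{remark}
We used \eqref{a:nd} only through Lemma \ref{l:atom}. Under the hypotheses of \cite{lm}, the conclusion of that lemma follows from \cite[Lemma 3.1]{lm}.
\end{remark}

\section{The phase transition with respect to the level}\label{s:main}

The main step is the following.

\begin{theorem}\label{t:eq}
$\ell_-=\ell_+$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\ell_c$ be the common value. If $\ell>\ell_c$, then $\{f+\ell>0\}$ contains a connected family of circuits surrounding every bounded set. Every unbounded connected set meets this family, which proves (2). The same argument applied to $-f$ proves (1). Statement (3) follows from Proposition \ref{p:fsc}(1) for $f$ and $-f$. If $\mu$ is symmetric then $\ell_-=-\ell_+$, so $\ell_c=0$. Statements (4) and (5) were proved in Section \ref{s:zero}.
\end{proof}

In the rest of the section we suppose that $\ell_-<\ell_+$ and derive a contradiction.

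\subsection{A perturbed field and its pivotal squares}
Replacing $f$ by $-f$ if necessary, we can fix $\ell$ and $\eps>0$ with
\[ [\ell-4\eps,\ell+4\eps]\subset(\ell_-,\ell_+)\cap(-\infty,0). \]
Take $s_0$ so large that $\Sigma(s_0/4)\le\eps/2$, that $\sum_{r\ge s_0}h_r\le c_1/2$, and that Lemma \ref{l:circ} applies at the levels $\ell\pm4\eps$ for all $s\ge s_0$. We shall increase $s_0$ once more below. Constants $c,C$ do not depend on $s_0$, and $o(1)$ denotes a quantity that tends to $0$ as $s_0\to\infty$, uniformly in all other variables. Constants $C(s_0)$ may depend on $s_0$ and $\eps$.

Let $U=(U_v)_{v\in\Z^2}$ be i.i.d.\ signs, independent of $(\omega,\omega')$, with $\P(U_v=1)=t\in[1/3,2/3]$. Let $b(x)=(1-|x_1|)_+(1-|x_2|)_+$, whose integer translates sum to $1$. Define
\[ F(\zeta,U)=\tilde f(\cdot\,;\zeta)+\ell+\eps\sum_{v\in\Z^2}U_v\,b(\cdot-v). \]
We usually abbreviate this to $F(\zeta)$. Whatever the value of $U$,
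\begin{equation}\label{e:close}
|F(\zeta)-f(\cdot\,;\zeta)-\ell|\le2\eps .
\end{equation}

Let $R\ge16s_0$ be a scale. Let $A$ be the set of continuous functions $u$ such that $\{u>0\}$ contains a path from $B(0,R)$ to $\partial B(0,2R)$. Let $J_v$ be the probability that flipping $U_v$ changes the event $\{F(\omega)\in A\}$, and let $J=\sum_vJ_v$. By Russo's formula,
\begin{equation}\label{e:russo}
J=\frac{d}{dt}\P(F(\omega)\in A).
\end{equation}

For a closed square $D$, define $A_D^+$ and $A_D^-$ in the same way as $A$, with $\{u>0\}$ replaced by $\{u>0\}\cup\operatorname{int}D$ and by $\{u>0\}\setminus D$ respectively. Then $A_D^-\subset A\subset A_D^+$. We call $D$ \textit{pivotal for} $u$ if $u\in A_D^+\setminus A_D^-$. We use three evident facts:
\begin{itemize}
\item Pivotality of $D$ depends only on the values of $u$ outside $D$.
\item A square that contains a pivotal square is pivotal.
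\item If two functions agree outside $D$ and exactly one is in $A$, then $D$ is pivotal for both.
\end{itemize}
Let $\omega^D$ equal $\omega'$ inside $D$ and $\omega$ outside. Define the events
\begin{align*}
\piv(z,s)&=\{B(z,3s)\text{ is pivotal for }F(\omega\setminus B(z,s))\},\\
\ch(z,s)&=\{\text{exactly one of }F(\omega)\text{ and }F(\omega^{B(z,s)})\text{ is in }A\}.
\end{align*}
These facts and Lemma \ref{l:tame}(2) show that, for $r\ge s\ge s_0$,
\begin{equation}\label{e:up}
\big(\piv(z,s)\cup\ch(z,s)\big)\cap\{\Omega\text{ is }(z,r)\text{-tame}\}\subset\piv(z,r).
\end{equation}

We cannot control pivotal squares that lie close to a much larger heavy square, so we discount them. A sharp cut-off would not survive the changes of centre made below, and we use a continuous one instead. Let $m_r^s(z)=m_r(z;\Omega\setminus B(z,s))$, and set
\[ \phi_s(z)=\prod_{r\ge s}\chi\big(m_r^s(z)\big)^4\in[0,1]. \]
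Note that $\phi_s(z)$ is non-decreasing in $s$. Both $\phi_s(z)$ and $\piv(z,s)$ are independent of $(\omega,\omega')$ inside $B(z,s)$. For $s\ge s_0$ define
\begin{gather*}
\pi_s(z)=\E\big[\phi_s(z)\id_{\piv(z,s)}\big],\qquad\Pi_s=s^{-2}\int\pi_s(z)\,dz,\qquad\Pi=\sup_{s\ge s_0}\Pi_s,\\
V_s=s^{-2}\int\E\big[\phi_s(z)\id_{\ch(z,s)}\big]\,dz .
\end{gather*}
A pivotal square meets $B(0,2R)$, so
\begin{equation}\label{e:triv}
\Pi_s\le4(2R/s+3)^2 .
\end{equation}
In particular $\Pi<\infty$.

\begin{proposition}[Russo-type inequality]\label{p:upper}
If $s_0$ is large enough, then $\Pi\le C(s_0)(1+J)$ for all $R\ge16s_0$ and $t\in[1/3,2/3]$.
\end{proposition}

\begin{proposition}[Many pivotal squares]\label{p:lower}
For fixed $s_0$, we have $\Pi\to\infty$ as $R\to\infty$, uniformly in $t\in[1/3,2/3]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:eq}]
By \eqref{e:russo}, for each $R$ there is a $t\in[1/3,2/3]$ with $J\le3$. For large $R$ the two propositions then contradict each other.
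\end{proof}

\subsection{Contracting a square}
We first treat resampling at the base scale. This is the step that replaces log-concavity.

\begin{lemma}\label{l:contract}
For every $z$,
\[ \P\big(\ch(z,s_0),\ \Omega\text{ is }(z,s_0)\text{-tame}\big)\le C(s_0)\sum_{v\in Z}J_v,\qquad\text{where } Z=\Z^2\cap B(z,3s_0+1). \]
\end{lemma}
\begin{proof}
Write $s=s_0$ and $Q=B(z,s)$. Let $U^\pm$ be $U$ with all entries in $Z$ set to $\pm1$. Call $\zeta$ \textit{sensitive} if $F(\zeta,U^+)\in A$ and $F(\zeta,U^-)\notin A$. If $\omega$ is sensitive, then for some assignment of the signs in $Z$ a single flip in $Z$ changes the event. Sensitivity does not depend on the signs in $Z$, and each assignment has probability at least $3^{-|Z|}$. Hence
\begin{equation}\label{e:sens}
\P(\omega\text{ is sensitive})\le3^{|Z|}\sum_{v\in Z}J_v .
\end{equation}

For $\lambda\in[1/4,1]$, let $\zeta_\lambda$ be obtained from $\zeta$ by moving each point $i\in Q$ to $z+\lambda(i-z)$. Suppose that $\Omega$ is $(z,s)$-tame. Then all the configurations $\omega_\lambda$ and $(\omega^Q)_\lambda$ are $(z,s)$-tame, and their fields $\tilde f$ agree outside $B(z,3s)$ by locality. Each has at most $N=2s^2/c_0$ points in $Q$, with marks bounded by $N^{1/p}$. These points affect $\tilde f$ on $B(z,3s)$ only through the uniformly continuous kernels $g_{\le s}$, $g_s$ and $g_{2s}$.

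So there are deterministic numbers $1=\lambda_0>\dots>\lambda_n=1/4$, depending only on $s_0$ and $\eps$, such that $\tilde f$ changes by at most $\eps$ at each step of the chain
\begin{equation}\label{e:chain}
\omega=\omega_{\lambda_0},\ \dots,\ \omega_{\lambda_n},\ (\omega^Q)_{\lambda_n},\ \dots,\ (\omega^Q)_{\lambda_0}=\omega^Q,
\end{equation}
except possibly the middle one.

We claim that neighbours $\zeta,\zeta'$ in the chain, taken in either order, satisfy
\begin{equation}\label{e:step}
F(\zeta,U^-)\in A\quad\Longrightarrow\quad F(\zeta',U^+)\in A .
\end{equation}
Passing from $U^-$ to $U^+$ raises $F$ by $2\eps$ on $B(z,3s)$ and lowers it nowhere. This proves \eqref{e:step} for all steps but the middle one.

At the middle step, neither configuration has points in $Q\setminus B(z,s/4)$. All points are therefore at distance at least $s/4$ from $\partial B(z,s/2)$. By Lemma \ref{l:tame}(1) and \eqref{e:close}, $F\le\ell+3\eps<0$ on this curve. A path realising $A$ has diameter at least $R>s$, so it avoids $B(z,s/2)$. Outside that square the two fields $\tilde f$ differ by at most $\eps$, again by Lemma \ref{l:tame}(1). This proves \eqref{e:step}.

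If no member of \eqref{e:chain} is sensitive, then \eqref{e:step} shows that $\id_A(F(\zeta,U))$ is constant along the chain, and $\ch(z,s)$ fails. Since $\omega^Q$ has the law of $\omega$, the probability in the lemma is at most
\[ 2\sum_{k=0}^n\P\big(\omega_{\lambda_k}\text{ is sensitive and has at most $N$ points in }Q\big). \]
Inside $Q$, the process $\omega_\lambda$ is Poisson with spatial intensity $\lambda^{-2}\id_{B(z,\lambda s)}$, which has the same total mass as before. On configurations with at most $N$ points in $Q$, its density with respect to the law of $\omega$ is therefore at most $16^N$. Now apply \eqref{e:sens}.
\end{proof}

\subsection{Comparing influences at different scales}
Let $L=2^{14}$. Call a scale $r\ge s$ \textit{dangerous for} $(z,s)$ if $H_r(z)$ occurs and
\[ \text{either}\quad r\le Ls\quad\text{or}\quad m_r(z)>2-(s/r)^{1/2}. \]
A scale $r\ge s$ that is not dangerous satisfies $m_r(z)\le2-(s/r)^{1/2}$. Let $\safe(z,s)$ be the event that no scale is dangerous for $(z,s)$. On this event $\Omega$ is $(z,s)$-tame.

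\begin{lemma}\label{l:unsafe}
For $s\ge s_0$,
\[ s^{-2}\int\E\big[\phi_s(z)\,\id_{\piv(z,s)\cup\ch(z,s)}\,\id_{\safe(z,s)^c}\big]\,dz\le o(1)\,\Pi . \]
\end{lemma}
\begin{proof}
By Lemma \ref{l:h}, on $\safe(z,s)^c$ there is almost surely a largest dangerous scale $r$. Then $\Omega$ is $(z,2r)$-tame, so on the event under consideration $\piv(z,2r)$ occurs by \eqref{e:up}.

Let $X=W(B(z,s))$, so that $m_r^s(z)=m_r(z)-X/r^2$. Since $r$ is dangerous,
\[ \chi(m_r^s(z))\le\min\{1,(Ls/r)^{1/2}+X/r^2\}. \]
Therefore
\[ \phi_s(z)\le\chi(m_r^s(z))^4\phi_{2r}(z)\le C\Big((s/r)^2+\min\{1,X/r^2\}^2\Big)\phi_{2r}(z). \]
Both $X$ and $H_r(z)$ depend only on the points in $B(z,2r)$. Summing over $r$ and using independence, the left side of the lemma is at most $C\Pi$ times
\[ \sum_{r\ge s}(r/s)^2\,\E\Big[\Big((s/r)^2+\min\{1,X/r^2\}^2\Big)\id_{H_r(z)}\Big]\le\sum_{r\ge s}h_r+3\,\E\Big[s^{-2}X\,\id_{\bigcup_{r\ge s}H_r(z)}\Big]. \]
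Here we used $\sum_rr^2\min\{1,X/r^2\}^2\le3X$. Up to a constant factor, $s^{-2}X$ is an average of i.i.d.\ integrable variables, so it is uniformly integrable as $s$ varies. Both terms are thus $o(1)$ by Lemma \ref{l:h}.
\end{proof}

Next we use the box-crossing estimates to turn pivotality into resampling.

\begin{lemma}\label{l:fkg}
For $s_0\le s\le R/16$ we have $\Pi_s\le CV_{8s}+o(1)\,\Pi$.
\end{lemma}
\begin{proof}
Write $Q=B(z,3s)$ and $D=B(z,8s)$. Let $\mathcal F$ be generated by $U$ and by $(\omega,\omega')$ outside $D$. Let $\mathcal T\in\mathcal F$ be the event that $\omega\setminus D$ is $(z,8s)$-tame. On $\piv(z,s)\cap\safe(z,s)$ the event $\mathcal T$ occurs, and $Q$ is pivotal for $F=F(\omega)$ by locality. Also $\phi_s(z)\le\phi_{8s}(z)$, and the latter is $\mathcal F$-measurable. By Lemma \ref{l:unsafe} it suffices to show that, on $\mathcal T$,
\begin{equation}\label{e:fkg}
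\P(Q\text{ is pivotal for }F\mid\mathcal F)\le C\,\P(\ch(z,8s)\mid\mathcal F).
\end{equation}

On $\mathcal T$, the points outside $D$ contribute at most $\eps/2$ to $|f|$ on $B(z,6s)$, by Lemma \ref{l:tame}(1). By Lemma \ref{l:circ}, the set $\{f(\cdot\,;\omega\cap D)+\ell>3\eps\}$ therefore contains a circuit in $\ann(z,s)$ with probability at least $c_1-\P(\mathcal T^c)\ge c_1/2$. This event is independent of $\mathcal F$. On $\mathcal T$ it implies, by \eqref{e:close}, that $\{F>0\}$ contains a circuit in $\ann(z,s)$. The same reasoning applies to $\{F<0\}$.

Any such circuit has diameter at most $12s<R$. If $\{F>0\}$ contains one and $F\in A_Q^+$, then $F\in A$, because a path through $Q$ can be diverted along the circuit. (If the path starts or ends inside the circuit, then the circuit itself meets $B(0,R)$ or $\partial B(0,2R)$ respectively.) If $\{F<0\}$ contains one and $F\notin A_Q^-$, then $F\notin A$, because a path realising $A$ must avoid $Q$.

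Three applications of Harris--FKG to $\omega\cap D$ now give, on $\mathcal T$,
\begin{align*}
\P(F\in A\mid\mathcal F)\,\P(F\notin A\mid\mathcal F)&\ge(c_1/2)^2\,\P(F\in A_Q^+\mid\mathcal F)\,\P(F\notin A_Q^-\mid\mathcal F)\\
&\ge(c_1/2)^2\,\P(F\in A_Q^+\setminus A_Q^-\mid\mathcal F).
\end{align*}
The left side equals $\frac12\P(\ch(z,8s)\mid\mathcal F)$, which proves \eqref{e:fkg}.
\end{proof}

Finally we resample a large square one piece at a time.

\begin{lemma}\label{l:blocks}
For $s\ge s_0$ we have $V_s\le C(s_0)J+o(1)\,\Pi$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:unsafe} we may restrict to $\safe(z,s)$. Consider the dyadic subsquares $Q=B(z',r)$ of $B(z,s)$ with $s_0\le r\le s$. Call $Q$ a \textit{block} if none of its strict ancestors in this family is heavy, and either $Q$ is heavy or $r=s_0$. The blocks partition $B(z,s)$, and they are determined by $\Omega$.

\smallskip\noindent\textit{Step 1: on $\safe(z,s)$, every block $Q=B(z',r)$ satisfies}
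\begin{equation}\label{e:block}
\Omega\text{ is }(z',r)\text{-tame}\qquad\text{and}\qquad\phi_s(z)\le C\phi_{2r}(z').
\end{equation}
First let $r\le\rho\le Ls/2$. If $2\rho\le s$, the ancestor of $Q$ of radius $2\rho$ is not heavy. If $2\rho>s$, the square $B(z,2\rho)$ is not heavy. In both cases $W(B(z',2\rho))\le\rho^2$, so $m_\rho(z')\le1$.

Now let $\rho\ge Ls$. We have $|z'-z|\le s$, $W(B(z,4\rho))\le32\rho^2$ and $W(B(z,s))\le s^2$. Since $\chi$ is $1$-Lipschitz,
\[ m_\rho(z')\le m_\rho(z)+32s/\rho\le m_\rho^s(z)+33s/\rho . \]
As $m_\rho(z)\le2-(s/\rho)^{1/2}$, this gives $m_\rho(z')\le2$, which proves tameness. We also have $\chi(m^s_\rho(z))\ge(s/\rho)^{1/2}$, and so
\[ \chi(m_\rho(z'))\ge\chi(m_\rho^s(z))\big(1-33(s/\rho)^{1/2}\big). \]
The product of the last factors over $\rho\ge Ls$ is a positive absolute constant. The factors of $\phi_{2r}(z')$ with $\rho\le Ls/2$ equal $1$. This proves \eqref{e:block}.

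\smallskip\noindent\textit{Step 2: swapping the blocks.}
Order the subsquares of radius $s_0$ so that each dyadic subsquare $Q$ forms an interval. Let $D_Q$ be the union of those that precede $Q$; this set is deterministic. Replace $\omega$ by $\omega'$ on the blocks, one at a time, in this order. On $\ch(z,s)$ there is a block $Q$ for which exactly one of $F(\omega^{D_Q})$ and $F(\omega^{D_Q\cup Q})$ is in $A$. Exchanging $\omega$ and $\omega'$ on $D_Q$ preserves their joint law and leaves $\Omega$ unchanged. Hence
\[ \E\big[\phi_s(z)\id_{\safe(z,s)}\id_{\ch(z,s)}\big]\le\sum_{Q=B(z',r)}\E\big[\phi_s(z)\id_{\safe(z,s)}\id_{\{Q\text{ is a block}\}}\id_{\ch(z',r)}\big]. \]
By \eqref{e:block}, \eqref{e:up} and independence, the case that $Q$ is heavy contributes at most
\[ C\,\E\big[\id_{H_r(z')}\,\phi_{2r}(z')\id_{\piv(z',2r)}\big]=Ch_r\,\pi_{2r}(z'). \]
If $Q$ is not heavy then $r=s_0$, and by \eqref{e:block} Lemma \ref{l:contract} applies. There are $(s/r)^2$ subsquares of radius $r$. Integrating over $z$ and dividing by $s^2$, we obtain the bound
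\[ C(s_0)J+C\sum_{r\ge s_0}h_r\Pi_{2r}\le C(s_0)J+o(1)\,\Pi .\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Use \eqref{e:triv} for $s>R/16$, and Lemmas \ref{l:fkg} and \ref{l:blocks} for $s\le R/16$. This gives
\[ \Pi\le C+C(s_0)J+o(1)\,\Pi . \]
Choose $s_0$ so that the $o(1)$ is at most $1/2$. Since $\Pi<\infty$, the result follows.
\end{proof}

\subsection{The number of pivotal squares}
We use the influence inequality of \cite{bkkkl}, in the form given in \cite[Section 2]{gjn}. Let $E$ be an event determined by finitely many i.i.d.\ variables $X_v$ with values in an arbitrary space, and suppose $0<\P(E)<1$. Let $I_v$ be the probability that $0<\P(E\mid X_{v'},v'\ne v)<1$. Then, for an absolute constant $c>0$,
\begin{equation}\label{e:kkl}
\sum_vI_v\ge c\,\P(E)(1-\P(E))\log\big(1/\max_vI_v\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:lower}]
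Fix a power of two $K\ge2^6$, put $s=R/K$, and let $R\to\infty$. Let $\mathcal G$ be the event that no $H_r(v)$ occurs with $r\ge s$ and $v\in s\Z^2\cap B(0,4R)$. By Lemma \ref{l:h}, $\P(\mathcal G)\to1$. On $\mathcal G$ we have $W(B(z,r))\le r^2/4$ for all $z\in B(0,3R)$ and $r\ge s$. For such $z$, therefore, $\Omega$ is $(z,s)$-tame and $\phi_s(z)=1$.

Define $\hat F$ in the same way as $F(\omega)$, but keeping only the terms $\tau_r(f_r)$ with $r\le s/4$. Given $U$, the value $\hat F(x)$ depends only on $\omega\cap B(x,s)$. On $\mathcal G$ we have $\hat F=F(\omega)$ on $B(0,3R)$, by \eqref{e:shell}.

Condition on $U$. By Lemma \ref{l:circ} and \eqref{e:close}, for large $R$ each of $\{\hat F>0\}$ and $\{\hat F<0\}$ has probability at least $c_1/2$ of containing a circuit in any given annulus $\ann(z,\rho)\subset B(0,3R)$ with $\rho\ge s$. A positive circuit in $\ann((R,0),R/4)$ implies $\hat F\in A$, and a negative circuit in $\ann(0,R/4)$ prevents it. So $E=\{\hat F\in A\}$ has probability in $[c_1/2,1-c_1/2]$.

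Apply \eqref{e:kkl} to $E$ and the restrictions $X_v$ of $\omega$ to the cells $B(v,s/2)$, $v\in s\Z^2$. Only cells with $|v|\le2R+2s$ matter. Changing $X_v$ changes $\hat F$ only inside $B(v,2s)$, so
\[ I_v\le\P\big(B(v,2s)\text{ is pivotal for }\hat F\mid U\big). \]
If $B(v,2s)$ is pivotal, then a path in $\{\hat F>0\}\cup B(v,2s)$ joins it to a point at distance at least $R/2$ from $v$. Then none of the annuli $\ann(v,\rho)$ with $s\le\rho\le R/16$ contains a negative circuit. There are $\log_2K-3$ such annuli, at mutual distances at least $2s$, so these events are independent. Thus $\max_vI_v\le K^{-c}$, and \eqref{e:kkl} gives $\sum_vI_v\ge c\log K$.

On $\mathcal G$, if $B(v,2s)$ is pivotal for $\hat F$, then by locality $\piv(z,s)$ occurs for every $z\in B(v,s/2)$. Averaging over $U$, we get
\[ \Pi\ge\Pi_s\ge c\log K-CK^2\,\P(\mathcal G^c). \]
The constants depend on neither $K$ nor $t$. Let $R\to\infty$ and then $K\to\infty$.
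\end{proof}

\appendix
\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

Let $\|x\|$ be the Euclidean norm. Fix a smooth even function $\beta:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ near $0$.

\subsection{A percolating zero set}
Let $(x_j)_{j\ge1}$ be dense in $\R^2$, and let $d_j=\frac1{32}\exp(-160\cdot2^j)$. Set
\[ g(x)=\sum_{j\ge1}a_j\sum_\sigma\beta\big(\|x-\sigma x_j\|/d_j\big), \]
where $\sigma$ runs over the eight symmetries of the square. Choose the $a_j>0$ so small that the series converges in the Schwartz space. The support of $g$ is $\R^2$.

Call an edge of $\Z^2$ \textit{blocked} if it passes within distance $d_j$ of $i+\sigma x_j$ for some $j$, $\sigma$ and $i\in\mathcal P$. On an unblocked edge $f$ vanishes identically.

Fix $n$ edges, and let $N_j$ count the triples (edge, $\sigma$, $i$) that cause a blockage with index $j$. Each Poisson point contributes at most $32$ to $N_j$. The positions that contribute have total area at most $32nd_j$. Hence $\E e^{\lambda N_j}\le\exp(32nd_je^{32\lambda})$ for $\lambda>0$. By H\"older's inequality,
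\[ \E\exp\Big(5\sum_jN_j\Big)\le\prod_j\big(\E\exp(5\cdot2^jN_j)\big)^{2^{-j}}\le e^n . \]
So all $n$ edges are blocked with probability at most $e^{-4n}$. Since $\sum_{n\ge4}n3^ne^{-4n}<1$, the Peierls argument gives an infinite path of unblocked edges with positive probability. By ergodicity such a path exists almost surely. \qed

\subsection{No percolation at any level}
We may assume that $\alpha\in(1,2)$. Let $\delta=1-\alpha/2$. Let $(R_k)_{k\ge1}$ increase sufficiently fast, as specified below, and put $M_k=R_k^{2-\delta}$. Let $\mu$ give mass $R_k^{-2}$ to each of $\pm M_k$, and its remaining mass to $0$. Its first absolute moment is $2\sum_kR_k^{-\delta}<\infty$. Define
\[ g=g_0+\sum_{k\ge1}g_k,\qquad g_0(x)=e^{-\|x\|^2},\qquad g_k(x)=R_k^{-\alpha}\beta(\|x\|-R_k). \]
Then $0<g\le C(1+|x|)^{-\alpha}$. For a function $u$, write $\hat u(x)=\sup_{\|x'-x\|\le1}u(x')$. We have $\|\hat g_k\|_1\le CR_k^{1-\alpha}$, so $\hat g\in L^1$. Hence $g$ is integrable and $f$ is continuous.

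Let $E_k$ be the event that some point with $\|i\|\le R_k/2$ has mark $-M_k$, and no point with $\|i\|\le3R_k$ has mark $+M_k$. These events are independent and have the same positive probability. On $E_k$, let $\Gamma_k$ be the circle of radius $R_k$ centred at the point of mark $-M_k$ nearest to the origin. That point contributes at most $-M_kR_k^{-\alpha}=-R_k^\delta$ to $f$ on $\Gamma_k$.

Condition on $E_k$ and $\Gamma_k$, and cover $\Gamma_k$ by $CR_k$ unit discs. We bound the supremum over $\Gamma_k$ of the contribution of the positive marks $M_j$.
\begin{itemize}
\item \textit{$j<k$.} The supremum over one disc is at most $M_{k-1}\sum_{i\in\mathcal P}\hat g(x-i)$, where $x$ is its centre. The sum has moments of all orders, because $\hat g$ is bounded and integrable. Using the moment of order $2/\delta$, the supremum over $\Gamma_k$ exceeds $R_k^\delta/4$ with probability at most $CM_{k-1}^{2/\delta}R_k^{-1}$.
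\item \textit{$j>k$.} The supremum has mean at most $CR_k\sum_{j>k}R_j^{-\delta}$.
\item \textit{$j=k$.} These points are at distance at least $3R_k/2$ from $\Gamma_k$, so they act on it only through $g_0$ and the $g_n$ with $n>k$. The supremum has mean at most
\[ CR_k\Big(\int_{\|x\|>R_k}\hat g_0+\sum_{n>k}R_n^{1-\alpha}\Big). \]
\end{itemize}
If $R_k$ grows fast enough, the total therefore exceeds $R_k^\delta/2$ with conditional probability at most $2^{-k}$. By the two Borel--Cantelli lemmas, there are almost surely infinitely many $k$ for which $E_k$ occurs and $f\le-R_k^\delta/2$ on $\Gamma_k$. The circle $\Gamma_k$ surrounds the open disc of radius $R_k/2$ about the origin. So no set $\{f+\ell\ge0\}$ has an unbounded component. \qed

\end{document}
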